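\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ber}{\mathcal B}
\newcommand{\Eul}{\mathsf E}
\newcommand{\Bo}{\mathfrak B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}

\title[The Jacobi midpoint amplitude from Bessel's equation]{The midpoint amplitude of the Jacobi phase expansion, from Bessel's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
At $\theta=\pi/2$, the large-degree expansion of the Jacobi polynomial
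$P_n^{(\alpha,\beta)}(\cos\theta)$ is described by an inverse-factorial
series $F(Z)$, $Z=2n+\alpha+\beta+1$.  Area recently proved that for
$\alpha=\beta$ the coefficients of $\log F=\sum_{n\ge1}L_nZ^{-n}$ satisfy
\[
  \sum_{n\ge1}\frac{L_n}{(n-1)!}\,t^n
  =\frac{e^{t}(\cosh2\alpha t-\cosh t)}{\sinh 2t}.
\]
We give a short proof which treats all $\alpha$ at once.  Up to a Gamma
factor, $F$ is the termwise Mellin transform of a product of two Hankel
series.  Three differentiations of the product give a two-term
difference equation in $Z$, from which the formula is read off.  For
general $\alpha,\beta$ the same computation gives a three-term
equation.  From it we recover, without any estimates, the other two
main theorems of Area's paper: the closed form of the derivative of
$\log F$ with respect to $\alpha^2$ at the Legendre point, and the
$2$-adic law for the phase constants.
\end{abstract}

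\maketitle

\section{Introduction}

Our notation for Jacobi polynomials and other special functions
follows~\cite{Szego,DLMF}.  Put
\[
  \Nn=n+\frac{\alpha+\beta+1}2,\qquad Z=2\Nn,\qquad
  A=\alpha^2,\qquad B=\beta^2 .
\]
For large $n$ the polynomial $P_n^{(\alpha,\beta)}(\cos\theta)$
oscillates in $\theta$ with frequency close to $\Nn$.  At the midpoint
$\theta=\pi/2$ the corrections to a pure oscillation are collected in
the \emph{amplitude}
\begin{equation}\label{eq:F}
  F(Z)=\sum_{n\ge0}\frac{G_n}{(Z-1)(Z-2)\cdots(Z-n)},\qquad
  G_n=\sum_{l=0}^na_l(\alpha)a_{n-l}(\beta)\,p^{\,l}q^{\,n-l},
\end{equation}
where $p=1+i$, $q=1-i$, and
\[
  a_k(\nu)=\frac1{8^kk!}\prod_{j=0}^{k-1}\bigl(4\nu^2-(2j+1)^2\bigr)
\]
are Hankel's coefficients.  We regard $F$ as a formal power series in
$Z^{-1}$ and define polynomials $L_n\in\mathbb Q(i)[A,B]$ by
$\log F=\sum_{n\ge1}L_nZ^{-n}$.  Following
Area~\cite{AreaDyadic,Area}, the \emph{phase constants} are
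\begin{equation}\label{eq:kappa}
  \kappa_r=2^{-(2r-1)}\im L_{2r-1}\qquad(r\ge1),
\end{equation}
with $A$ and $B$ treated as real variables.

\medskip

Inverse-factorial expansions of Jacobi functions with coefficients of
the form~\eqref{eq:F} are due to Nemes~\cite{Nemes}, who bounds their
remainders by means of an integral of a power times a product
$K_\alpha K_\beta$ of modified Bessel functions.  The denominators of
the $\kappa_r$ were studied in~\cite{AreaDyadic}.  In~\cite{Area}, Area
evaluated $\log F$ on the diagonal $A=B$, computed its first variation
at $A=B=0$, and deduced the exact $2$-adic valuation of the coefficient
of $A$ in $\kappa_r$.  The three theorems below are his, and the only
earlier proofs we know are the original ones.  Our contribution is a
shorter and more elementary route to them.

\medskip

The main theorem is the evaluation on the diagonal.  Denote by
$L_n^{\mathrm{diag}}$ the restriction of $L_n$ to $A=B=\alpha^2$, and by
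$\Ber_k(x)$ the Bernoulli polynomials.

\begin{theorem}[{\cite[Theorem~1.1]{Area}}]\label{thm:main}
Let $\alpha\in\mathbb C$.  The series
$\Upsilon_A(t)=\sum_{n\ge1}L_n^{\mathrm{diag}}t^n/(n-1)!$ is given by
\begin{equation}\label{eq:closed}
  \Upsilon_A(t)=\frac{e^{t}(\cosh2\alpha t-\cosh t)}{\sinh 2t}
  =\tfrac12(\csch t+\sech t)(\cosh2\alpha t-\cosh t),
\end{equation}
and for all $n\ge1$
\begin{equation}\label{eq:coef}
  L_n^{\mathrm{diag}}=\frac{4^n}{n(n+1)}
  \Bigl[\Ber_{n+1}\bigl(\tfrac{3+2\alpha}4\bigr)
       +\Ber_{n+1}\bigl(\tfrac{3-2\alpha}4\bigr)
       -\Ber_{n+1}(1)-\Ber_{n+1}\bigl(\tfrac12\bigr)\Bigr].
\end{equation}
\end{theorem}

The proof in~\cite[Sections~2 and~3]{Area} moves in the parameter
$\alpha$.  It restricts to half-odd integers, derives a recurrence in
$\alpha$ from identities for Bessel polynomials, and solves it by
induction as a quotient of Gamma functions.  It then applies Stirling's
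series and returns to general $\alpha$ by polynomial interpolation.  We
keep $\alpha$ fixed and move in $Z$, which makes all these steps
unnecessary.  Bessel's equation gives directly
\begin{equation}\label{eq:twoterm}
  \frac{F(Z+3)}{F(Z-1)}=\frac{Z^2-4A}{Z^2-1}\qquad(A=B),
\end{equation}
and \eqref{eq:closed} is the Borel transform of the logarithm of this
identity.

In~\cite[Corollary~1.2]{Area}, \eqref{eq:twoterm} is a consequence of
the theorem, and \cite[Remark~3.3]{Area} observes that the implication
can be reversed.  Our last step is that observation; what we add is an
independent derivation of~\eqref{eq:twoterm}.  Its ingredients are
classical.  For the differential equation of a product of Bessel
functions see~\cite[Sec.~5.4]{Watson}, and for the conversion of such
equations into recurrences for Mellin transforms see Borwein and
Salvy~\cite{BorweinSalvy}.  We apply this method to a formal version of
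the integral used by Nemes, so that no question of convergence arises.

The other two theorems describe the \emph{Legendre tangent}
\[
  g(Z)=\sum_{n\ge1}g_nZ^{-n},\qquad
  g_n=\frac{\partial L_n}{\partial A}\Big|_{A=B=0}.
\]
Let $\nu_2$ be the $2$-adic valuation and $\Zt^\times$ the group of
$2$-adic units, and set
\[
  \Phi(t)=\sum_{n\ge1}\frac{g_n}{(n-1)!}\,t^n,\qquad
  W(t)=\frac{\sinh2t}{t^2}\im\Phi(t),\qquad w_m=[t^{2m}]\,W(t).
\]

\begin{theorem}[{\cite[Theorem~1.5]{Area}}]\label{thm:dyadic}
The series $W$ is even, and $\im g_{2k}=0$ for $k\ge1$.  Moreover
$((2m)!)^2w_m\in\Zt^\times$ for $m\ge0$, and for $r\ge1$
\[
  \nu_2(\im g_{2r-1})=-r-\nu_2\bigl((r-1)!\bigr),\qquad
  \nu_2\bigl([A^1B^0]\kappa_r\bigr)=1-3r-\nu_2\bigl((r-1)!\bigr).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{Area}}]\label{thm:tangent}
Let $R(s)$ be the asymptotic series of
$[\Gamma(s/2)/\Gamma((1+s)/2)]^2$ as $s\to+\infty$.  Exactly one series
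$\widehat Q_\Gamma\in s^{-1}\mathbb C[[s^{-1}]]$ satisfies
\begin{equation}\label{eq:Q}
  \widehat Q_\Gamma(s+1)-\widehat Q_\Gamma(s-1)
  =-\frac{2s-1}{4s(s-1)}\,R(s),
\end{equation}
and, with $\psi'$ denoting the asymptotic series of the trigamma
function,
\begin{equation}\label{eq:tangent}
  g(Z)=\frac1{16}\psi'\Bigl(\frac{Z+1}4\Bigr)
  -\frac1{16}\psi'\Bigl(\frac{Z+3}4\Bigr)
  +\frac14\psi'\Bigl(\frac{Z+1}2\Bigr)
  -\frac i2\,\widehat Q_\Gamma\Bigl(\frac{1-Z}2\Bigr).
\end{equation}
\end{theorem}

In~\cite[Section~7 and Appendix~A]{Area} these are obtained through the
reduction of an Appell function, a connection formula on a branch cut,
lattice sums and uniform estimates in sectors.  Here both follow from
one differentiation, with respect to $A$, of the three-term equation
that replaces~\eqref{eq:twoterm} when $A\ne B$.

No result of~\cite{AreaDyadic,Area,Nemes} is assumed.  We use only the
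generating function of the Bernoulli polynomials, the integrality of
the Euler numbers, and the two classical asymptotic series named in
Theorem~\ref{thm:tangent}.  As in~\cite{Area}, the assertion on
$\kappa_r$ refers to the definition~\eqref{eq:kappa}; we do not discuss
its comparison with the constants obtained from the Liouville normal
form.  All series are formal, and real and imaginary parts are taken
coefficient by coefficient.

\medskip

Section~\ref{sec:hankel} contains the whole proof of
Theorem~\ref{thm:main}.  Section~\ref{sec:off} derives the three-term
equation (Subsection~\ref{sec:three}) and then proves
Theorem~\ref{thm:tangent} (Subsection~\ref{sec:closedtangent}) and
Theorem~\ref{thm:dyadic} (Subsection~\ref{sec:arith}).  These last two
subsections are independent of each other.

\section{The product of two Hankel series}\label{sec:hankel}

\subsection{Bessel's equation at the midpoint}

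Fix $\alpha,\beta\in\mathbb C$, let $D=x\,d/dx$, and consider the formal
expressions
\[
  u=e^{-x/p}\sum_{k\ge0}a_k(\alpha)\,p^kx^{-k-1/2},\qquad
  v=e^{-x/q}\sum_{k\ge0}a_k(\beta)\,q^kx^{-k-1/2},
\]
which are multiplied and differentiated by the usual rules.  Since
$1/p+1/q=1$, their product and their Wronskian,
\begin{equation}\label{eq:Pi}
  \Pi=uv=e^{-x}\sum_{n\ge0}G_nx^{-n-1},\qquad \Omega=u\,Dv-v\,Du,
\end{equation}
belong to $e^{-x}\,\mathbb C((x^{-1}))$.

\begin{lemma}\label{lem:ode}
We have
\[
  D\Omega=-(A-B-ix^2)\,\Pi,\qquad
  D^3\Pi-2(A+B)\,D\Pi=(A-B-ix^2)\,\Omega .
\]
\end{lemma}

\begin{proof}
The operator $D^2-A-x^2/p^2$ sends $e^{-x/p}x^{-k-1/2}$ to
\[
  e^{-x/p}\Bigl[\bigl((k+\tfrac12)^2-A\bigr)x^{-k-1/2}
  +\frac{2k}p\,x^{-k+1/2}\Bigr].
\]
It therefore annihilates $u$, because
$2(k+1)a_{k+1}(\alpha)=\bigl(A-(k+\frac12)^2\bigr)a_k(\alpha)$.  The same
argument applies to $v$.  As $p^2=2i$ and $q^2=-2i$, we obtain the
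Bessel equations
\[
  D^2u=Uu,\quad U=A-\tfrac i2x^2,\qquad
  D^2v=Vv,\quad V=B+\tfrac i2x^2 .
\]
Hence $D\Omega=(V-U)\Pi$, which is the first identity.  Next,
$D^2\Pi=(U+V)\Pi+2\,Du\,Dv$, and $U+V=A+B$ is constant.  Therefore
\[
  D^3\Pi-(U+V)\,D\Pi=2Uu\,Dv+2Vv\,Du=(U+V)\,D\Pi+(U-V)\,\Omega,
\]
which is the second.
\end{proof}

\subsection{From the product to the amplitude}

We now apply $\int_0^\infty x^{Z-1}(\cdot)\,dx$ term by term, as a purely
algebraic operation.  Its values lie in
$\Gamma(Z)\,\mathbb C((Z^{-1}))$, where $\Gamma(Z)$ is a symbol on which
integer shifts act by the rule $\Gamma(Z+1)=Z\,\Gamma(Z)$.  For
$f=e^{-x}\sum_{k\le k_0}f_kx^k$ define
\[
  f^*(Z)=\sum_{k\le k_0}f_k\,\Gamma(Z+k).
\]
The quotient $\Gamma(Z+k)/\Gamma(Z)$ is a rational function with leading
term $Z^k$, so only finitely many $k$ contribute to each power of $Z$.
By \eqref{eq:F} and~\eqref{eq:Pi},
\begin{equation}\label{eq:PiF}
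  \Pi^*(Z+1)=\sum_{n\ge0}G_n\,\Gamma(Z-n)=\Gamma(Z)F(Z).
\end{equation}

\begin{proposition}\label{prop:pair}
For all $\alpha,\beta$,
\begin{align}
  Z\,\Omega^*(Z)&=(A-B)\,\Pi^*(Z)-i\,\Pi^*(Z+2),\label{eq:M1}\\
  Z(Z^2-2A-2B)\,\Pi^*(Z)&=i\,\Omega^*(Z+2)-(A-B)\,\Omega^*(Z).\label{eq:M2}
\end{align}
\end{proposition}

\begin{proof}
The transform obeys the rules
\[
  (x^2f)^*(Z)=f^*(Z+2),\qquad (Df)^*(Z)=-Zf^*(Z).
\]
It suffices to check them on $f=e^{-x}x^k$, where the first is clear and
the second reads $k\,\Gamma(Z+k)-\Gamma(Z+k+1)=-Z\,\Gamma(Z+k)$.  Apply
them to Lemma~\ref{lem:ode}.
\end{proof}

\subsection{The diagonal: proof of Theorem~\ref{thm:main}}

The Borel transform $\Bo\colon Z^{-n}\mapsto t^n/(n-1)!$, applied
termwise, is a bijection from $Z^{-1}\mathbb C[[Z^{-1}]]$ onto
$t\,\mathbb C[[t]]$.  For $c\in\mathbb C$ it satisfies
\begin{equation}\label{eq:borel}
  \Bo\bigl[f(Z+c)\bigr]=e^{-ct}\,\Bo f,\qquad
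  \Bo\log(1-c^2Z^{-2})=2-2\cosh ct ,
\end{equation}
as one sees from $(Z+c)^{-n}=\sum_{j\ge0}\binom{n+j-1}j(-c)^jZ^{-n-j}$
and from the logarithmic series.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=B$.  Then \eqref{eq:M1} at $Z+2$ gives
$i\,\Omega^*(Z+2)=\Pi^*(Z+4)/(Z+2)$, and \eqref{eq:M2} becomes
\[
  \Pi^*(Z+4)=Z(Z+2)(Z^2-4A)\,\Pi^*(Z).
\]
By \eqref{eq:PiF} and $\Gamma(Z+3)=Z(Z+2)(Z^2-1)\,\Gamma(Z-1)$, this
is~\eqref{eq:twoterm}.  Take logarithms in~\eqref{eq:twoterm} and apply
$\Bo$.  Since $\Bo\log F=\Upsilon_A$, the rules~\eqref{eq:borel} give
\[
  (e^{-3t}-e^{t})\,\Upsilon_A(t)=2\cosh t-2\cosh2\alpha t .
\]
As $e^{-3t}-e^t=-2e^{-t}\sinh2t$ and $2e^t/\sinh2t=\csch t+\sech t$, this
proves~\eqref{eq:closed}.  Finally, write the result as
\[
  \Upsilon_A(t)
  =\frac{e^{(3+2\alpha)t}+e^{(3-2\alpha)t}-e^{4t}-e^{2t}}{e^{4t}-1}.
\]
By the definition of the Bernoulli polynomials, the coefficient of $t^n$
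in $e^{4yt}/(e^{4t}-1)$ is $4^n\Ber_{n+1}(y)/(n+1)!$, and
\eqref{eq:coef} follows.
\end{proof}

\section{Away from the diagonal: the Legendre tangent and its valuations}
\label{sec:off}

\subsection{The three-term equation and its first variation}\label{sec:three}

\begin{proposition}\label{prop:three}
For all $\alpha,\beta$,
\begin{equation}\label{eq:three}
\begin{split}
  &F(Z+2)+\frac{2i(A-B)}{Z^2-1}\,F(Z)\\
  &\qquad=\frac{(Z-1)^4-2(A+B)(Z-1)^2+(A-B)^2}{Z(Z-1)^2(Z-2)}\,F(Z-2).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Substituting \eqref{eq:M1}, at $Z$ and at $Z+2$, into~\eqref{eq:M2} gives
\[
  \frac{\Pi^*(Z+4)}{Z+2}+\frac{2i(A-B)(Z+1)}{Z(Z+2)}\,\Pi^*(Z+2)
  =\frac{Z^4-2(A+B)Z^2+(A-B)^2}{Z}\,\Pi^*(Z).
\]
Replace $Z$ by $Z-1$, use~\eqref{eq:PiF}, and divide by $Z\,\Gamma(Z)$.
\end{proof}

\begin{remark}
Equation~\eqref{eq:three} has a familiar meaning, which we shall not
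need.  It says that $(i/2)^nF(2n+\alpha+\beta+1)$ formally satisfies the
classical recurrence in the degree for the monic Jacobi polynomials at
the point $\cos\theta=0$; cf.~\cite[Sec.~4.5]{Szego}.
\end{remark}

Let $F_0$ be the amplitude at $A=B=0$, and put
\[
  \rho(Z)=\frac{F_0(Z)}{F_0(Z+2)},\qquad h(Z)=\frac{\rho(Z)}{Z^2-1}.
\]
By Theorem~\ref{thm:main} these series have rational coefficients.

\begin{corollary}\label{cor:var}
The Legendre tangent satisfies
\begin{equation}\label{eq:gdiff}
  g(Z-2)-g(Z+2)=\frac2{(Z-1)^2}+2i\,h(Z).
\end{equation}
Consequently
\begin{equation}\label{eq:PhiW}
  \re\Phi(t)=\frac{t^2e^t}{\sinh2t},\qquad
  t^2W(t)=\sinh(2t)\im\Phi(t)=\Bo h .
\end{equation}
\end{corollary}

\begin{proof}
Each coefficient in~\eqref{eq:three} is a polynomial in $A$ and $B$, so
we may differentiate with respect to $A$ at $A=B=0$, where
$\partial_AF=F_0\,g$.  At that point both sides of~\eqref{eq:three}
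equal $F_0(Z+2)$, and the rational factor on the right has logarithmic
derivative $-2/(Z-1)^2$.  After division by $F_0(Z+2)$ we get
\[
  g(Z+2)+2i\,h(Z)=g(Z-2)-\frac2{(Z-1)^2},
\]
which is~\eqref{eq:gdiff}.  Its Borel transform is
$\sinh(2t)\,\Phi(t)=t^2e^t+i\,\Bo h$, whose real and imaginary parts
give~\eqref{eq:PhiW}.
\end{proof}

\subsection{The Gamma quotient: proof of Theorem~\ref{thm:tangent}}
\label{sec:closedtangent}

Equation~\eqref{eq:gdiff} already determines $g$.  It remains to match it
with the series in the statement.

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
\emph{Real part.}  The trigamma series is
$\psi'(z)=\sum_{k\ge0}\Ber_k(1)z^{-k-1}$ \cite[Eq.~5.15.8]{DLMF}.  By
\eqref{eq:borel}, the Borel transform of $b^{-2}\psi'((Z+a)/b)$ is
therefore $t^2e^{-at}/(1-e^{-bt})$.  The sum of the three trigamma terms
in~\eqref{eq:tangent} thus has Borel transform
\[
  t^2\Bigl(\frac{e^{-t}-e^{-3t}}{1-e^{-4t}}+\frac{e^{-t}}{1-e^{-2t}}\Bigr)
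  =\frac{2t^2e^{-t}}{1-e^{-4t}}=\frac{t^2e^t}{\sinh2t},
\]
and it equals $\re g$ by~\eqref{eq:PhiW}.

\emph{Imaginary part.}  The series $R$ is a power series in $s^{-1}$
with leading term $2/s$ \cite[Eq.~5.11.13]{DLMF}, and the functional
equation of the Gamma function gives $R(s)R(s+1)=4/s^2$.  Under
$s=(1-Z)/2$ the shifts $s\pm1$ become $Z\mp2$.  Hence
$\widetilde\rho(Z)=-\frac Z4R(\frac{1-Z}2)=1+O(Z^{-1})$ satisfies
\[
  \widetilde\rho(Z)\,\widetilde\rho(Z-2)=\frac{Z(Z-2)}{(Z-1)^2}
  =\frac{F_0(Z-2)}{F_0(Z+2)}=\rho(Z)\,\rho(Z-2),
\]
the middle equality being~\eqref{eq:three} at $A=B=0$.  It follows that
$(1+e^{2t})\,\Bo\log(\widetilde\rho/\rho)=0$, so $\widetilde\rho=\rho$.

Since $2s-1=-Z$ and $4s(s-1)=Z^2-1$, the right-hand side
of~\eqref{eq:Q} is therefore $-4h(Z)$.  In terms of
$Q(Z)=\widehat Q_\Gamma(\frac{1-Z}2)$, equation~\eqref{eq:Q} reads
\[
  Q(Z-2)-Q(Z+2)=-4h(Z),\qquad\text{that is,}\qquad
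  \sinh(2t)\,\Bo Q=-2\,\Bo h .
\]
By~\eqref{eq:PhiW} this has exactly one solution without constant term,
namely $Q=-2\im g$.
\end{proof}

\subsection{Two recurrences modulo \texorpdfstring{$2$}{2}: proof of Theorem~\ref{thm:dyadic}}
\label{sec:arith}

The Euler numbers are defined by
$\sech t=\sum_{k\ge0}\Eul_{2k}t^{2k}/(2k)!$.  They are integers, and
$\Eul_2=-1$.

\begin{lemma}\label{lem:odd}
There are odd integers $c_0,c_1,\dots$ such that
\[
  h(Z)=\sum_{m\ge0}\frac{c_m}{2^m\,m!}\,Z^{-2m-2}.
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:main} gives
$\Bo\log\rho=(1-e^{-2t})\Upsilon_0(t)=\sech t-1$.  Hence
\[
  \log\bigl(Z^2h\bigr)=\log\rho-\log(1-Z^{-2})
  =\sum_{k\ge1}\frac{\Eul_{2k}+2}{2k}\,Z^{-2k}.
\]
So $h$ has the stated form with rational $c_m$ and $c_0=1$.  Apply
$-Z\,d/dZ$, multiply by $Z^2h$, and compare the coefficients of
$Z^{-2m}$.  The result is
\begin{equation}\label{eq:crec}
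  c_m=c_{m-1}+\sum_{k=2}^m2^{k-1}(\Eul_{2k}+2)\,
  \frac{(m-1)!}{(m-k)!}\,c_{m-k}\qquad(m\ge1).
\end{equation}
The coefficients in the sum are even integers, so by induction every
$c_m$ is an odd integer.
\end{proof}

\begin{remark}
The series $Z/\rho(Z)$ is the asymptotic expansion of Brouncker's
continued fraction, and its expression through Euler numbers is known;
see~\cite{Khrushchev,Kushel}.
\end{remark}

The passage from $w_m$ to $\im g_{2m+1}$ below is a variant of the
dominant-term convolution argument of~\cite[Section~4]{AreaDyadic}.

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
By \eqref{eq:PhiW} and Lemma~\ref{lem:odd},
\begin{equation}\label{eq:W}
  t^2W(t)=\sinh(2t)\im\Phi(t)
  =\sum_{m\ge0}\frac{c_m}{2^m\,m!\,(2m+1)!}\,t^{2m+2}.
\end{equation}
Thus $W$ is even and $\im\Phi$ is odd, which means $\im g_{2k}=0$.  Both
$2^mm!$ and $(2m+1)!$ have the same valuation as $(2m)!$, so
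$((2m)!)^2w_m\in\Zt^\times$.

Now put $d_m=2^{m+1}m!\,\im g_{2m+1}$.  Comparing the coefficients of
$t^{2m+2}$ in the second equality of~\eqref{eq:W} gives
\begin{equation}\label{eq:drec}
  (2m+1)\,d_m=c_m-\sum_{k=1}^m8^k\binom{2m+1}{2k+1}
  \frac{m!}{(m-k)!}\,d_{m-k}\qquad(m\ge0).
\end{equation}
Here $c_m$ and $2m+1$ are odd and the coefficients in the sum are even,
so by induction $d_m\in\Zt^\times$ for all $m$.  With $m=r-1$ this is the
formula for $\nu_2(\im g_{2r-1})$.  The last assertion follows because
$[A^1B^0]\kappa_r=2^{-(2r-1)}\im g_{2r-1}$ by~\eqref{eq:kappa}.
\end{proof}

\section*{Checks in low order}

The following can be verified by hand and play no part in the proofs.
For $\alpha=\beta=\frac32$ the series~\eqref{eq:F} sums to $Z/(Z-2)$,
which satisfies~\eqref{eq:twoterm}.  For $\alpha=\frac32$,
$\beta=\frac12$ it sums to $(Z+i)/(Z-1)$, which
satisfies~\eqref{eq:three}.  The recurrence~\eqref{eq:crec} gives
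$c_0,\dots,c_4=1,\,1,\,15,\,-429,\,65361$, so that
\[
  W(t)=1+\frac{t^2}{12}+\frac{t^4}{64}-\frac{143\,t^6}{80640}
  +\frac{21787\,t^8}{46448640}+\cdots,
\]
and \eqref{eq:drec} then gives
$[A^1B^0]\kappa_r=\frac14,\,-\frac7{96},\,\frac{781}{7680},\,
-\frac{28421}{86016}$ for $r=1,\dots,4$.  These values agree with those
computed in~\cite{AreaDyadic}.

\end{document}
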